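\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tight Bounds for Online Maximin Share Allocation with Known Types:\\ Subadditive Goods, Submodular Goods, and Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents arrive one at a time, and each must be given a bundle of indivisible items before the next is seen.
Their number $n$ and the list of $k$ possible preferences are known in advance.
For additive goods, Zhou showed that the best deterministic guarantee is a $\Theta(k^{-1/2})$ fraction of maximin share (MMS).
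We determine the optimal deterministic guarantee for submodular, XOS, and subadditive goods and for additive chores. Our bounds are tight up to absolute constants for every $k$ and every $n\ge2$.
For subadditive goods, and already for XOS goods, the optimal fraction is $\Theta(1/\sqrt{k\min\{k,n\}})$.
Thus $\Omega(1/k)$ of MMS can be promised to any number of arriving subadditive agents, and this order is best possible.
The policy, \emph{Single-or-Reveal}, protects future agents with an entropy potential on conditional failure probabilities.
For submodular goods the optimal fraction remains $\Theta(k^{-1/2})$.
For additive chores the optimal ratio is $\Theta(\min\{n,1+\ln(1+(\log_2k)/n)\})$, attained in polynomial time.
It is constant for $k\le2^{O(n)}$, and its worst case over $n$ is $(1+o(1))\ln\ln k$. The previous upper bound in terms of $k$ was $O(\log k)$.
\end{abstract}

\section{Introduction}
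Arrange sixteen goods in a square and let four agents arrive. The first agent can use goods from only one row, so she values a bundle by the largest number of its goods that share a row. Her maximin share (MMS) is four. There are four other possible types, each valuing the goods of a single row at one apiece. If the first agent receives two goods from one row, three agents of that row's type may follow, and one of them gets nothing although her MMS is one. Five types therefore limit the guarantee to a quarter. The known obstruction for additive valuations needs twenty-nine types to do the same~\cite[Prop.~4.1]{Zhou}. The example is a known-type version of a construction of Chawla et al.~\cite[Sec.~2.2]{SOS}.

What can an allocator promise from a list of $k$ possible types when they are not additive valuations for goods? Kulkarni, Mehta, and Shahkar~\cite{KMS} introduced the model for additive goods, and Zhou~\cite{Zhou} proved that the optimal fraction there is $\Theta(k^{-1/2})$. We know of no earlier deterministic guarantee depending only on $k$ for submodular, XOS, or subadditive goods. For additive chores, Li, Lin, Miao, and Wu~\cite{LLMW} gave an upper bound of $O(\log k)$ and a lower bound of two. We settle all four cases (Table~\ref{tab:bounds}).

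\subsection{Results and techniques}
\paragraph{An order-optimal policy for subadditive goods.}
\emph{Single-or-Reveal} gives every agent $\Omega(1/k)$ of her MMS on every arrival sequence, however many agents and goods there are (Theorem~\ref{thm:main}). A second policy improves this to $\Omega(1/\sqrt{kn})$ when $n\le k$. Both bounds are optimal even for XOS valuations (Section~\ref{sec:few}). Subadditivity cannot be dropped. If one type needs a full row of a $2\times2$ square and another needs a full column, no positive fraction is possible even offline.

The analyses in~\cite{SOS,Zhou} measure what is left for a future agent by additive weights. A subadditive valuation need not have such weights within any constant factor. We instead imagine that every possible future sample has been drawn at random in advance. Each part of each MMS partition is scored by the conditional probability that these samples ruin it. The policy fixes samples one at a time and charges each part an entropy function of its score. Superadditivity of relative entropy shows that a typical sample raises the total charge by less than a quarter of one part, independently of $n$.

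\paragraph{Submodular goods cost no more than additive goods.}
For submodular types the optimal fraction is $\Theta(k^{-1/2})$ (Theorem~\ref{thm:sub}). The exponent therefore changes between submodular and XOS valuations and nowhere else in the standard hierarchy. This proof combines the supporting weights of Chawla et al.\ with Zhou's two estimates for the deficit.

\paragraph{Chores admit a doubly logarithmic ratio.}
For additive chores we determine the optimal ratio for every $k$ and $n$ (Theorem~\ref{thm:chores}). Its worst case over $n$ is $(1+o(1))\ln\ln k$, and exponentially many types can be served at a constant ratio. The main step uses a fraction of the agents to reduce an arbitrary set of chores to $O(n+\log k)$ chores, whatever types arrive.

\begin{table}[tb]
\caption{Optimal deterministic guarantees with $k$ known types. Entries for goods are fractions of MMS, and entries for chores are multiples of MMS.}
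\label{tab:bounds}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Preferences & Each $n\ge2$ & Worst case over $n$ & Result\\
\midrule
Additive goods & $\Theta(k^{-1/2})$ & $\Theta(k^{-1/2})$ & \cite{KMS,Zhou}\\
Submodular goods & $\Theta(k^{-1/2})$ & $\Theta(k^{-1/2})$ & Thm.~\ref{thm:sub}\\
XOS or subadditive goods & $\Theta(1/\sqrt{k\min\{k,n\}})$ & $\Theta(1/k)$ & Thm.~\ref{thm:main}\\
Additive chores & $\Theta(\min\{n,1+\ln(1+\frac{\log_2k}{n})\})$ & $(1+o(1))\ln\ln k$ & Thm.~\ref{thm:chores}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
The maximin share is due to Budish~\cite{Budish}. Offline, constant fractions are attainable for submodular and XOS goods~\cite{BK,GHSSY}, and Li and Sun~\cite{LS} obtain $\Omega(1/\log^*n)$ for subadditive goods. Feige~\cite{Feige} turns an assignment that uses each good $d$ times into an allocation, losing about a factor $d$ and one good per subadditive agent. This suggests dividing the goods among the types in advance. The obstacle online is that a bundle set aside for one type may contain several goods, each of which is a whole share for another.

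Chawla et al.~\cite{SOS} study randomized policies without a type list, on sequences fixed in advance. They obtain a constant fraction with constant probability for submodular agents. For XOS agents they obtain a fraction $c\le1/(4\log n)$ with probability $1-O(c)$, and they rule out $\omega(1/\log\log n)$ with constant probability. We take three ideas from them: giving a single good whenever one suffices, discarding one MMS part after such a round, and sampling inside a random part. Zhou~\cite{Zhou} made their additive rule deterministic for known types by conditional expectations~\cite{Raghavan}.

For known additive cost types, the full upper bound of Li, Lin, Miao, and Wu~\cite{LLMW} is $O(\min\{\log k,\log(kn)/\log\log(kn)\})$. For $k\le n$ binary types they obtain ratio three with a potential over types. Without a type list, they prove upper and lower bounds that are logarithmic in the number of chores. Our lower bound for chores is in essence that lower bound with every binary cost function listed as a type. The new part is the matching policy. Li, Wang, and Wu~\cite{LWW} obtain a randomized ratio of $2+o(1)$ on fixed sequences without a type list. Their rounding satisfies a product inequality similar to the one in Lemma~\ref{lem:phase}.

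\section{Model and benchmarks}\label{sec:model}
There are $n$ agents, a set $M$ of $m$ goods, and $k$ types with monotone valuations $v_t\colon2^M\to\mathbb R_{\ge0}$ satisfying $v_t(\varnothing)=0$. We abbreviate $v_t(\{g\})$ to $v_t(g)$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is a maximum of nonnegative additive functions, and \emph{submodular} if the marginal value of a good never rises as the bundle grows. Additive, submodular, XOS, and subadditive valuations form increasing classes. The MMS of type $t$ is
\[
 \mu_t=\max_{U_1\sqcup\dots\sqcup U_n=M}\ \min_{i}v_t(U_i).
\]

\paragraph{Policy guarantees.}
A policy knows $n$, $M$, and the $k$ valuations. It sees the type of each arrival and at once gives her a subset of the set $R$ of unallocated goods. Leftovers go to the last agent. A deterministic policy \emph{guarantees} $\beta$ if, on every sequence of types, every type-$t$ agent receives value at least $\beta\mu_t$. The types may thus be chosen adaptively. For a class $\mathcal C$, let $\alpha^{\mathcal C}_{k,n}$ be the supremum of the $\beta\le1$ that can be guaranteed on every instance with $n$ agents and $k$ types from $\mathcal C$. We write SM and SA for the submodular and subadditive classes. Chores are defined in Section~\ref{sec:chores}.

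\paragraph{Reserves and rounds.}
Let $K_+=\{t:\mu_t>0\}$, and scale so that $\mu_t=1$ for $t\in K_+$. Fix an MMS partition for each such type. Our policies for goods keep one \emph{reserve} inside each part. Reserves are labelled by their type, and all are initially \emph{live}.

Let $\beta$ be the target. An agent whose type is outside $K_+$ receives nothing. Any other agent receives a single good of $R$ worth at least $\beta$ to her if there is one. We call these rounds \emph{simple}. After a simple round, each type in $K_+$ \emph{retires} one live reserve. It retires the one containing the allocated good if such a live reserve exists, and an arbitrary one otherwise. Hence no live reserve ever loses a good in a simple round.

All other rounds are \emph{sampling rounds}. Let $r$ count the agents not yet served and $s$ the completed sampling rounds. If reserves are retired only in simple rounds, each type in $K_+$ has exactly $N=r+s$ live reserves.

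\section{A deterministic guarantee for subadditive types}\label{sec:main}
\begin{theorem}\label{thm:main}
For every $n$ and every list of $k$ subadditive types, Algorithm~\ref{alg:main} guarantees $2^{-15}/k$. For all $k\ge1$ and $n\ge2$,
\[
 \frac{2^{-15}}{\sqrt{k\min\{k,n\}}}\le\alpha^{\mathrm{SA}}_{k,n}\le\alpha^{\mathrm{XOS}}_{k,n}\le\frac{5}{\sqrt{k\min\{k,n\}}}.
\]
\end{theorem}
This section proves the first assertion, which gives the lower bound for $n\ge k$. Section~\ref{sec:few} supplies the lower bound for $n\le k$ and the upper bound. We have not optimized the constants.

\paragraph{Overview and choice of parameters.}
A random subset of a part, taken at rate $p$, has expected value at least $p$. Suppose that a few such subsets are drawn from every part of every type. For $p$ a small multiple of $1/k$, most goods lie in none of them. A part made of small goods then keeps constant value, except with probability at most $\delta$, where $\delta$ is a negative power of $k$.

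A union bound over the parts fails because $n$ is unbounded. We also cannot write off a $\delta$ fraction of the parts, since simple rounds may retire all the others. The damage must be bounded by the number $s$ of samples actually taken. We therefore use a potential that starts at zero and grows by at most $1/4$ whenever a subset is fixed. Put
\[
 p=\frac1{64k},\qquad \beta=\frac{2^{-15}}{k},\qquad \delta=(24k)^{-4},\qquad
 \psi(y)=\begin{cases}0,&0\le y\le\delta,\\ y\ln(y/\delta)-y+\delta,&\delta<y\le1.\end{cases}
\]
The function $\psi$ is nonnegative, and $\psi(1)\ge1$.

\subsection{Reserves and the allocation rule}\label{sec:rule}
Consider a part of the partition of $t\in K_+$. If it contains a good $g$ with $v_t(g)\ge\beta$, choose one such good and call $\{g\}$ a \emph{single} reserve. Otherwise the whole part is a \emph{wide} reserve.

Each wide reserve has eight \emph{tickets}. A ticket is a random subset of its reserve that contains each good with probability $p$. All these inclusions are independent. Every ticket starts \emph{open}, and the algorithm may later \emph{fix} it to an outcome of its choice. The randomness serves only to define the potential. For a wide reserve $Q$ of type $t$, let
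\[
 \varphi_Q=\Pr\bigl[\,v_t(\{g\in Q:g\text{ lies in no ticket}\})\le1/8\ \big|\ \text{the fixed tickets}\,\bigr].
\]
Here ``no ticket'' refers to all tickets of all types, including those of retired reserves.

Let $Q^\circ$ be the set of goods of a reserve $Q$ that lie in no fixed ticket. A single reserve is \emph{intact} if $Q^\circ\ne\varnothing$. A wide reserve of type $t$ is \emph{intact} if $v_t(Q^\circ)>1/8$. In a sampling round, a ticket is \emph{eligible} if it is open and belongs to an intact live reserve of the arriving type.

An \emph{attempt} fixes one eligible ticket. It succeeds if the available goods of that ticket are worth at least $\beta$ to the agent. Let $f$ count the failed attempts so far, so that $s+f$ tickets are fixed. The potential is
\[
 \Psi=f+\#\{\text{live single reserves that are not intact}\}+\sum_{Q\text{ live and wide}}\psi(\varphi_Q).
\]
The last two terms range over all types in $K_+$.

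\begin{algorithm}[H]
\caption{\emph{Single-or-Reveal} for known subadditive types}\label{alg:main}
\small
\begin{algorithmic}[1]
\State Form the reserves and tickets. Set $R\gets M$ and $s\gets f\gets0$. Break all ties in a fixed order.
\For{each arrival, with type $t$}
  \If{$t\notin K_+$} give her $\varnothing$ and retire one reserve of each type in $K_+$.
  \ElsIf{some $g\in R$ has $v_t(g)\ge\beta$} give her $\{g\}$ and retire reserves as in Section~\ref{sec:model}.
  \Else
    \Repeat
      \State Choose an eligible ticket and an outcome $X$ for it that minimize $\Psi$ after the attempt.
      \State Fix that ticket to $X$. If $v_t(X\cap R)<\beta$, set $f\gets f+1$.
    \Until{$v_t(X\cap R)\ge\beta$}
    \State Give her $X\cap R$ and set $s\gets s+1$.
  \EndIf
  \State Remove her bundle from $R$.
\EndFor
\end{algorithmic}
\end{algorithm}

Two facts follow from the definitions.
\begin{itemize}
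\item[(F1)] Every live reserve has $Q^\circ\subseteq R$. It loses nothing in simple rounds, and every sample lies inside a fixed ticket.
\item[(F2)] At most $\Psi$ live reserves are not intact. A wide reserve that is not intact has $\varphi_Q=1$, and $\psi(1)\ge1$.
\end{itemize}

\subsection{What random subsets preserve}
The first lemma is a standard stopping argument. The second applies Talagrand's inequality to a subadditive function, as in Schechtman~\cite{Schechtman}. In both, $v$ is monotone and subadditive, and every good of $S$ has value below $\beta$. Here $\beta>0$ is arbitrary.

\begin{lemma}[Value of a sample]\label{lem:sample}
Let $X$ contain each good of $S$ independently with probability $p$. Then
\[
 \Pr[v(X)<\beta]\cdot\E[v(X)]\le2\beta .
\]
If $1/p$ is an integer, then $\E[v(X)]\ge p\,v(S)$.
\end{lemma}
\begin{proof}
Put $\theta=\Pr[v(X)\ge\beta]$ and assume $\theta<1$. Scan $S$ in a fixed order, placing the goods of $X$ in a bag. Close the bag and start another as soon as its value reaches $\beta$. A closed bag is worth less than $2\beta$, and the final open bag is worth less than $\beta$. When a bag closes, the rest of the scan is a fresh sample of a subset of $S$. So another bag closes with conditional probability at most $\theta$. Hence $\E[v(X)]\le\beta+2\beta\theta/(1-\theta)\le2\beta/(1-\theta)$.

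For the second claim, color the goods independently and uniformly with $1/p$ colors. Each color class is distributed as $X$, and their values sum to at least $v(S)$.
\end{proof}

\begin{lemma}[Value of the survivors]\label{lem:survive}
Suppose $v(S)\ge1$, and let $Y$ contain each good of $S$ independently with probability at least $1/2$. Then $\Pr[v(Y)\le1/8]\le2^{1/2-1/(8\beta)}$.
\end{lemma}
\begin{proof}
By monotonicity we may take every probability to be $1/2$. Talagrand's theorem~\cite[Theorem~3.1.1, with $q=2$]{Talagrand} states the following for any product measure on subsets of $S$ and any family $\mathcal A$ of positive probability. Let $d(Y)$ be the minimum, over $A,A'\in\mathcal A$, of the number of goods whose membership in $Y$ differs from their membership in both $A$ and $A'$. Then $\E[2^{d(Y)}]\le\Pr[Y\in\mathcal A]^{-2}$.

Take $\mathcal A=\{A:v(A)\le1/8\}$. Every $Y$ is covered by two members of $\mathcal A$ and at most $d(Y)$ further goods, so $v(Y)\le1/4+\beta d(Y)$. The sets $Y$ and $S\setminus Y$ have the same distribution, and one of them is worth at least $1/2$. Thus $d(Y)\ge1/(4\beta)$ with probability at least $1/2$. This gives $2^{1/(4\beta)-1}\le\Pr[Y\in\mathcal A]^{-2}$.
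\end{proof}

\subsection{The cost of fixing one ticket}
The next lemma bounds the combined effect of all eligible tickets on one reserve. Its first inequality rests on superadditivity of relative entropy, which plays a similar role in Raz's parallel repetition theorem~\cite{Raz}. Its second inequality bounds that effect by the potential itself.

\begin{lemma}[Total effect of independent tickets]\label{lem:entropy}
Let $X_1,\dots,X_q$ be independent random variables with finite ranges. Let $\mathcal E$ be an event of probability $\varphi$ in the same space, and put $\varphi_i=\Pr[\mathcal E\mid X_i]$. Then
\[
 \sum_{i=1}^q\bigl(\E[\psi(\varphi_i)]-\psi(\varphi)\bigr)\le\varphi\ln\frac1\varphi\le\delta^{1/4}+2\psi(\varphi).
\]
\end{lemma}
\begin{proof}
Assume $\varphi>0$, and write $\chi(y)=y\ln y$. The function $\chi-\psi$ is convex, since its derivative is $1+\ln\min\{y,\delta\}$. As $\E[\varphi_i]=\varphi$, Jensen's inequality gives
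\[
 \E[\psi(\varphi_i)]-\psi(\varphi)\le\E[\chi(\varphi_i)]-\chi(\varphi).
\]
Let $P$ be the law of $(X_1,\dots,X_q)$ and $P'$ its law given $\mathcal E$. Write $P_i,P_i'$ for their marginals and $\KL$ for relative entropy. The density of $P_i'$ with respect to $P_i$ is $\varphi_i/\varphi$, so the right side above equals $\varphi\KL(P_i'\|P_i)$. Because $P$ is a product measure,
\[
 \sum_i\KL(P_i'\|P_i)=\KL(P'\|P)-\KL\Bigl(P'\Big\|\prod_iP_i'\Bigr)\le\KL(P'\|P)\le\ln\frac1\varphi .
\]
The last step holds because the density of $P'$ with respect to $P$ is at most $1/\varphi$. This proves the first inequality.

If $\varphi\le\sqrt\delta$, then $\varphi\ln(1/\varphi)\le\sqrt\varphi\le\delta^{1/4}$. Otherwise put $\Lambda=\ln(1/\delta)\ge4$. Then $\ln(1/\varphi)\le\Lambda/2$, while $\psi(\varphi)\ge\varphi(\Lambda/2-1)\ge\varphi\Lambda/4$.
\end{proof}

\begin{lemma}[One attempt]\label{lem:attempt}
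Suppose that $\Psi\le(s+f)/4$ before an attempt. Then $f\le s/3$, and at least $4N$ tickets are eligible. If a uniformly random eligible ticket is fixed to a random outcome drawn from its distribution, the expected increase in $\Psi$ is at most $23/96$.
\end{lemma}
\begin{proof}
Since $f\le\Psi\le(s+f)/4$, we have $f\le s/3$. As $s\le N$, it follows that $\Psi\le N/3$ and that at most $4N/3$ tickets are fixed. By (F2), the arriving type $t$ has at least $2N/3$ intact live reserves. None is single, because by (F1) its good would have made the round simple. The number $q$ of eligible tickets therefore satisfies $q\ge8\cdot2N/3-4N/3=4N$. We bound the three terms of $\Psi$ in turn.

\emph{Failed attempts.}
Suppose the chosen ticket belongs to $Q$. By (F1), $v_t(Q\cap R)>1/8$. Lemma~\ref{lem:sample} with $S=Q\cap R$ bounds the probability of failure by $16\beta/p=1/32$.

\emph{Single reserves.}
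The reserves of type $t$ are disjoint, so a given good can appear in at most eight eligible tickets. It lies in the chosen outcome with probability at most $8p/q\le2p/N$. There are at most $kN$ live single reserves. The expected number that cease to be intact is at most $2kp=1/32$.

\emph{Wide reserves.}
Given the fixed tickets, the eligible tickets are independent. Apply Lemma~\ref{lem:entropy} to the event defining $\varphi_Q$, and sum over the at most $kN$ live wide reserves. The expected increase is at most
\[
 \frac{kN\delta^{1/4}+2\Psi}{q}\le\frac{N/24+2N/3}{4N}=\frac{17}{96}.
\]
The three bounds sum to $23/96$.
\end{proof}

\subsection{Proof of the value guarantee}
\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
We show that $\Psi\le(s+f)/4$ throughout. A good lies in at most one reserve of each type, so it can appear in at most $8k$ tickets. Initially it avoids all tickets with probability at least $1-8kp\ge1/2$, independently of the other goods. Lemma~\ref{lem:survive} gives $\varphi_Q\le2^{1/2-4096k}\le\delta$ for every wide reserve. Hence $\Psi=0$ at the start.

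A simple round leaves $s$, $f$, and all tickets unchanged. It only deletes nonnegative terms from $\Psi$. Before an attempt, Lemma~\ref{lem:attempt} shows that an eligible ticket exists and that the minimizing choice raises $\Psi$ by less than $1/4$. The attempt raises $s+f$ by one, so the invariant persists.

The invariant forces $f\le s/3$. Each failure raises $f$ and leaves $s$ unchanged, so every sampling round ends in a success. Every agent with a type in $K_+$ therefore receives value at least $\beta$.
\end{proof}

\subsection{Running time}
Algorithm~\ref{alg:main} is finite, but as stated it searches over exponentially many outcomes. Given the partitions and value oracles, it has a randomized implementation that errs with probability at most $\varepsilon$, even against adaptive arrivals. The time is polynomial in $k$, $n$, $m$, and $\log(1/\varepsilon)$.

To see this, put $A=(s+f)/4+23/96\le n$ and $\eta=1/288$ before an attempt. By Lemma~\ref{lem:attempt} and Markov's inequality, a random ticket and outcome give a new potential of at most $A+\eta$ with probability at least $\eta/(n+\eta)$. The function $\psi$ is $\ln(1/\delta)$-Lipschitz. By Hoeffding's inequality, polynomially many simulations of the open tickets estimate the new potential within $\eta$, with exponentially small error probability. Accept the first trial whose estimate is at most $A+2\eta$. Its true potential is at most $A+3\eta=(s+f+1)/4$, as the invariant requires. There are at most $4n/3$ attempts in all.

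\section{Few agents and the matching obstruction}\label{sec:few}
The next two propositions complete the proof of Theorem~\ref{thm:main}. When $n\le k$, a union bound protects all wide reserves, and the sampling rate is limited by pairs of single reserves.

\begin{proposition}[Few agents]\label{prop:few}
If $n\le k$, then $\alpha^{\mathrm{SA}}_{k,n}\ge1/(192\sqrt{kn})$.
\end{proposition}
\begin{proof}
Put $y=\sqrt{kn}\ge n$, $p=1/\lceil2y\rceil$, and $\beta=p/64\ge1/(192y)$. Form single and wide reserves as in Section~\ref{sec:rule} with this $\beta$. Use only $n$ tickets $X_1,\dots,X_n$, each containing every good of $M$ independently with probability $p$. Define $\varphi_Q$ as before, and let $\Phi$ be its sum over all wide reserves. Since $np\le1/2$, Lemma~\ref{lem:survive} bounds the initial value by $\Phi_0\le y^22^{1/2-16y}<4^{-n}$.

Here each type retires one reserve in every round, so it has $r$ live reserves. We maintain that all live single reserves lie in $R$, that every sample lies in a fixed ticket, and that $\Phi\le4^s\Phi_0<1$. Simple rounds preserve these conditions. They imply that every live wide reserve $Q$ of a type $t$ has $\varphi_Q<1$ and hence $v_t(Q\cap R)>1/8$.

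If round $j$ is a sampling round, all $r$ live reserves of the arriving type are wide. Choose one of them, $Q$, uniformly at random. Draw $X_j$ and put $G=X_j\cap Q\cap R$. By Lemma~\ref{lem:sample}, $G$ is worth less than $\beta$ with probability at most $16\beta/p=1/4$. Fixing $X_j$ preserves $\Phi$ in expectation, so it more than quadruples $\Phi$ with probability at most $1/4$. A given pair of goods lies in $G$ with probability at most $p^2/r$. Thus $G$ contains two live single reserves of one type with probability at most $k\binom r2p^2/r\le knp^2/2\le1/8$.

Some choice avoids all three events. Fix $X_j$ accordingly and allocate $G$. Each type retires its live single reserve in $G$ if it has one, and an arbitrary live reserve otherwise. All conditions are preserved.
\end{proof}

The obstruction combines the pairs of Kulkarni et al.~\cite{KMS} with the blocks of Chawla et al.~\cite{SOS}.

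\begin{proposition}[Pairs inside blocks]\label{prop:upper}
For $k\ge1$ and $n\ge2$, $\alpha^{\mathrm{XOS}}_{k,n}\le5/\sqrt{k\min\{k,n\}}$.
\end{proposition}
\begin{proof}
The bound exceeds one for $k\le2$, so let $k\ge3$. Put $\nu=\min\{n,k-1\}\ge2$, and let $b\ge2$ be the largest integer with $\nu\binom b2\le k-1$. There are $\nu$ blocks, each made of $b$ groups of $\lfloor\nu/2\rfloor$ goods. Write $z=b\lfloor\nu/2\rfloor$ for the size of a block. There are also $n-\nu$ common goods.

Type $A$ values a bundle at $z$ if it contains a common good. Otherwise she values it at the largest number of its goods in one block. This valuation is XOS, and its MMS is $z$. For each pair of groups in the same block, add a binary additive type that approves exactly $n$ goods. These are the two groups, all common goods, and, if $\nu$ is odd, one good from another block. Each such type has MMS one. Repeat types if needed to reach $k$.

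Suppose a policy guarantees more than $1/z$. Every agent of type $A$ must receive a common good or two goods from one block. Send type $A$ until some agent receives two goods from one block. This happens at an arrival $j\le n-\nu+1<n$. Some binary type approves both goods, and it has now lost at least $(j-1)+2$ approved goods. Send that type for the remaining $n-j$ arrivals. At most $n-j-1$ approved goods are left, so one of these agents receives value zero.

Hence $\alpha^{\mathrm{XOS}}_{k,n}\le1/z$. Maximality of $b$ gives $\nu b^2\ge k-1$. Since $\lfloor\nu/2\rfloor\ge\nu/3$, we obtain $z\ge\frac13\sqrt{(k-1)\nu}\ge\frac29\sqrt{k\min\{k,n\}}$.
\end{proof}

\section{A square-root guarantee for submodular types}\label{sec:sub}
A submodular agent can collect value across her parts. Her sample can then be spread over all of $R$, and this makes the opening obstruction disappear.

\begin{theorem}\label{thm:sub}
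For $k\ge1$ and $n\ge2$, $\ 1/(2880\sqrt k)\le\alpha^{\mathrm{SM}}_{k,n}\le\sqrt{6/k}$.
\end{theorem}
\begin{proof}
The upper bound holds already for additive types~\cite[Lemma~2.2, Proposition~4.1, and the proof of Proposition~2.3]{Zhou}. For the lower bound, put $h=144\sqrt k$ and $\beta=1/(20h)$. The reserves are the whole MMS parts, and they are retired only in simple rounds.

\emph{Weights and deficits.}
Order each part of $t\in K_+$. Let $w_t(g)$ be the marginal value of $g$ over its predecessors in the part, under the submodular function $\min\{v_t,1\}$. Extend $w_t$ additively. Each part has weight one, and $w_t(S)\le v_t(S)$ for every subset $S$ of a part. When a part is retired, set its weights to zero. Then $w_t(R)\le N$. The deficit $D_t=N-w_t(R)$ starts at zero and cannot rise in a simple round. A sample $X$ raises it by $w_t(X)$. We maintain
\begin{equation}\label{eq:subinv}
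 \sum_{t\in K_+}h^{D_t}\le12^sk,\qquad\text{and}\qquad D_t\le3/2\ \text{ for all $t\in K_+$ when }s=1.
\end{equation}
For $s\ge2$ we have $12^sk\le h^{2+(s-2)/2}$. So $D_t\le1+s/2$ for every $s\ge1$. Before any arrival $N\ge s+1$. For $s\ge1$ this gives $w_t(R)\ge(N-1)/2\ge N/4$, and for $s=0$ we have $w_t(R)=N$.

\emph{Value of a sample.}
In a sampling round, let $X$ contain each good of $R$ independently with probability $p=1/(hN)$. Write $v$ and $w$ for the valuation and weights of the arriving type. We use the usual marginal-value estimate for independent sampling (compare~\cite{CCPV}). Put $\Delta_g=v(X\cup\{g\})-v(X\setminus\{g\})$. For each live part $Q$, submodularity gives
\[
 w(Q\cap R)\le v(Q\cap R)\le v(X)+\sum_{g\in Q\cap R}\Delta_g .
\]
It also gives $\sum_{g\in X}\Delta_g\le v(X)$. Since $\Delta_g$ is independent of the event $g\in X$, it follows that $p\sum_{g\in R}\E[\Delta_g]\le\E[v(X)]$. Summing over the $N$ live parts yields $N/4\le(N+1/p)\E[v(X)]$. Hence $\E[v(X)]\ge1/(5h)$, and Lemma~\ref{lem:sample} gives $\Pr[v(X)<\beta]\le1/2$.

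\emph{Loss to future types.}
These two estimates follow Zhou~\cite[Sec.~3]{Zhou}. Convexity gives $h^y\le1+(h-1)y$ on $[0,1]$, so $\E[h^{w_t(X)}]\le\exp(phN)=e$. The sum in~\eqref{eq:subinv} therefore grows by a factor above $12$ with probability at most $e/12$. Next, Bonferroni's inequality gives
\[
 w_t(X)-1\le\sum_{\{g,g'\}\subseteq X}w_t(g)w_t(g'),
\]
where the sum is over unordered pairs of distinct goods. Its mean is at most $(pN)^2/2=1/(2h^2)$. So some type has $w_t(X)>3/2$ with probability at most $k/h^2$.

The three probabilities sum to less than $3/4$. The policy allocates the first set $X$, in a fixed order, that avoids all three events. It is worth at least $\beta$ and preserves~\eqref{eq:subinv}.
\end{proof}

The three events are easy to test, and fewer than four random trials find a suitable sample on average. The proof uses only the minimum value of the supplied partitions. At a constant loss, these can be computed from value oracles in polynomial time~\cite{BK}.

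\section{Chores with known additive types}\label{sec:chores}
Now $M$ consists of chores, all of which must be allocated. Type $t$ has a nonnegative additive cost $c_t$ and share $\mu_t=\min_{U_1\sqcup\dots\sqcup U_n=M}\max_ic_t(U_i)$. A policy has \emph{ratio} $\rho$ if every type-$t$ agent bears cost at most $\rho\mu_t$ on every sequence. Let $\gamma_{k,n}$ be the infimum of the $\rho\ge1$ attainable deterministically on every instance with $k$ types and $n$ agents.

\begin{theorem}\label{thm:chores}
Let $k,n\ge1$, $\kappa=\lfloor\log_2k\rfloor$, and $x=\ln(1+\kappa/n)$. Then
\[
 n(1-e^{-x/n})\le\gamma_{k,n}\le\min\{n,\ x+73\},
\]
and the upper bound is attained in polynomial time on rational inputs. Consequently
\[
 \gamma_{k,n}=\Theta(\min\{n,1+x\}),\qquad \sup_n\gamma_{k,n}=(1+o(1))\ln\ln k .
\]
\end{theorem}

\paragraph{Overview and choice of parameters.}
Divide each nonzero $c_t$ by $\max\{c_t(M)/n,\max_gc_t(g)\}$, which is at most $\mu_t$. Then $c_t(g)\le1$ and $c_t(M)\le n$, and it suffices to bound these scaled costs. Giving everything to the first agent has ratio $n$. Fix an integer $C$ with $x+70.5\le C\le x+72$. We keep every cost at most $C+1$, and we may assume $n>C$. Put $\lambda=n+\kappa$, so that $k\le2^\lambda$ and $x=\ln(\lambda/n)$.

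The policy thins a pool of chores in phases $H=1,2,4,\dots$. Each phase makes the pool cheaper for every type, apart from a few exceptional chores. The next phase can then work faster. A chore is deferred only if it is exceptional for most agents of a phase. Both the phase lengths and the numbers of deferred chores are bounded by geometric series.

\subsection{One phase}
Define the additive weights $u_{t,H}(g)=\min\{1,\lambda Hc_t(g)/n\}$, and note that $u_{t,H}(M)\le\lambda H$. Call a set $S$ \emph{$H$-light} if $u_{t,H}(S)\le2\lambda/H$ for every type $t$. In particular, $M$ is $1$-light. In phase $H$, a chore is \emph{costly} for $t$ if $u_{t,H}(g)=1$ and \emph{cheap} otherwise. For each type, an $H$-light set has at most $2\lambda/H$ costly chores, and its cheap chores cost at most $2n/H^2$ in total.

\begin{lemma}[Thinning the pool]\label{lem:phase}
Let $H\ge1$ be an integer with $2n>CH^2$, and let $S$ be $H$-light. There is a deterministic rule that serves at most $32n/(CH)$ arrivals from $S$, each at cost at most $C+1$. Whatever their types, the unallocated part of $S$ then splits into a $2H$-light set and at most $4\lambda/H$ other chores.
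\end{lemma}
\begin{proof}
Put $b=\lceil2n/(CH^2)\rceil$, so that $2\le b\le4n/(CH^2)$. Let $\theta=1-1/b$ and $\ell=4Hb$. Then $\theta^\ell\le2^{-4H}$. The phase lasts for $2\ell\le32n/(CH)$ arrivals. Write $S'$ for the currently unallocated part of $S$.

\emph{The bundles.}
Sort the chores of $S'$ that are cheap for the arriving agent by decreasing cost. Cut the list into buckets of size $b$, padding the last with dummy chores that cost every type zero. She receives one chore from each bucket. The first costs at most one, and each later one costs at most the average of the preceding bucket. Her total is at most $1+2n/(H^2b)\le C+1$.

\emph{The choice within a bucket.}
Let $a_g$ count the buckets of this phase in which $g$ has been passed over. Define
\[
 P=\sum_{t=1}^k\prod_{g\in S'}(1+y_{tg}),\qquad y_{tg}=(2^{2H}-1)\,u_{t,2H}(g)\,\theta^{\ell-a_g}.
\]
Initially each product is at most $\exp(2^{-2H}\cdot2\lambda H)\le e^{\lambda/2}\le2^\lambda$. So $P\le2^{2\lambda}$.

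Process the buckets one at a time. Choosing a chore from a bucket $B$ deletes its factor and divides $y_{tg}$ by $\theta$ for every other $g\in B$. Dummy chores have $y_{tg}=0$. Under a uniform choice, the expected new product over $B$ is
\[
 \sum_{J\subseteq B}\Bigl(1-\frac{|J|}b\Bigr)\theta^{-|J|}\prod_{g\in J}y_{tg}\le\prod_{g\in B}(1+y_{tg}),
\]
because $1-|J|/b\le\theta^{|J|}$. We choose a chore that minimizes the new value of $P$. Thus $P$ never increases.

\emph{The end of the phase.}
Let $S^+=\{g\in S':a_g\ge\ell\}$. For $g\in S^+$, convexity gives $1+y_{tg}\ge2^{2Hu_{t,2H}(g)}$. All other factors are at least one. Hence $2Hu_{t,2H}(S^+)\le2\lambda$ for every $t$, so $S^+$ is $2H$-light.

Each chore of $S'\setminus S^+$ was costly for more than $\ell$ of the $2\ell$ agents. Each agent has at most $2\lambda/H$ costly chores in $S$. Double counting gives $|S'\setminus S^+|\le4\lambda/H$.
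\end{proof}

\subsection{Proof of the cost guarantee}
\begin{proof}[Proof of Theorem~\ref{thm:chores}]
\emph{Upper bound.}
Start with the pool $M$ and $H=1$. While $2n>CH^2$, apply Lemma~\ref{lem:phase}, keep the $2H$-light set as the pool, defer the other chores, and double $H$. Once $2n\le CH^2$, the next agent takes all chores of the pool that are cheap for her, at cost at most $C$. Defer the rest, of which there are at most $2\lambda/H$. Summing over the phases, we have used at most $64n/C+1\le65n/C$ agents and deferred at most $8\lambda$ chores.

While the number $y$ of deferred chores exceeds $n$, each arrival takes her $\lceil Cy/n\rceil$ cheapest ones. Their average cost is at most $n/y$, so she bears at most $C+1$. Each such round multiplies $y$ by at most $e^{-C/n}$. Thus there are at most $\lceil(n/C)\ln(8\lambda/n)\rceil$ of them. Afterwards each arrival takes $C$ chores, or all that remain, and $\lceil n/C\rceil$ rounds suffice. Since $n/C>1$, the total number of agents used is at most
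\[
 \frac nC\,(65+x+\ln8+3)\le n .
\]
Any later agents receive nothing. The ratio is at most $C+1\le x+73$.

If $m\le n$, one chore per agent is enough. Otherwise all exponents in Lemma~\ref{lem:phase} are $O(m)$, and each product has at most $m$ rational factors. The policy therefore runs in polynomial time.

\emph{Lower bound.}
Take $\kappa$ chores and list all $2^\kappa\le k$ binary cost functions. Suppose a policy has ratio $\rho<n$. When the set $R$ of chores remains, send the type with unit costs on $R$ and zero costs elsewhere. Her share is $\lceil|R|/n\rceil\le(|R|+n)/n$. After she is served, $|R|+n$ is at least $1-\rho/n$ times its previous value. No chores remain at the end, so $n\ge(\kappa+n)(1-\rho/n)^n$. This rearranges to $\rho\ge n(1-e^{-x/n})$.

\emph{Consequences.}
The lower bound is at least $(1-1/e)\min\{n,x\}$, which gives the first estimate. It is also at least $x-x^2/(2n)$. For $n=\lceil\ln^2\kappa\rceil$ and large $k$, this equals $\ln\kappa-2\ln\ln\kappa-O(1)$. The upper bound is at most $\ln(1+\kappa)+73$ for every $n$. Finally, $\ln\kappa=\ln\ln k+O(1)$.
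\end{proof}

\section{Open questions}
Our bounds for goods determine the order but not the leading constant. Does $k\inf_n\alpha^{\mathrm{SA}}_{k,n}$ converge, and is the limit the same for XOS valuations? Can the guarantee of Algorithm~\ref{alg:main} be attained deterministically in polynomial time, given the partitions and value oracles?

For chores, Theorem~\ref{thm:chores} is tight within an additive constant whenever $n\ge x^2$. What is the best ratio when the number of types is fixed and $n$ grows?

For randomized policies on fixed sequences, Zhou~\cite{Zhou} found the tradeoff between the additive guarantee and its failure probability. What is the corresponding tradeoff for $k$ known subadditive types?

\section*{Use of generative AI}
This paper, including its proofs, was written by an AI model (Claude, Anthropic). The proofs have not been checked with a proof assistant.

\begin{thebibliography}{99}
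\bibitem{BK} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 8(1), 2020.
\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.
\bibitem{CCPV} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.
\bibitem{SOS} S.~Chawla, Z.~Huang, P.~Kulkarni, R.~Mehta, and P.~Shahkar. Single-or-Sample: Online fair allocation for combinatorial agents. arXiv:2609.32286, 2026.
\bibitem{Feige} U.~Feige. From multi-allocations to allocations, with subadditive valuations. arXiv preprint, 2025.
\bibitem{GHSSY} M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods: Improvement and generalization. arXiv:1704.00222, 2017.
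\bibitem{KMS} P.~Kulkarni, R.~Mehta, and P.~Shahkar. Online fair division: Towards ex-post constant MMS guarantees. arXiv:2503.02088, 2025.
\bibitem{LS} B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.
\bibitem{LLMW} H.~Li, Z.~Lin, H.~Miao, and X.~Wu. MMS allocation for chores with online agent arrivals. arXiv:2609.10960, 2026.
\bibitem{LWW} H.~Li, F.~Wang, and X.~Wu. Randomized algorithm for MMS allocation of chores with online agent arrivals. arXiv:2610.15443, 2026.
\bibitem{Raghavan} P.~Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3):763--803, 1998.
\bibitem{Schechtman} G.~Schechtman. Concentration, results and applications. In \emph{Handbook of the Geometry of Banach Spaces}, volume~2, pages 1603--1634. North-Holland, 2003.
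\bibitem{Talagrand} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.
\bibitem{Zhou} Z.~Zhou. An order-optimal square-root bound for online maximin share allocation with known types. arXiv:2611.31732, 2026.
\end{thebibliography}

\end{document}
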